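# A short proof of Cafasso's theorem on block Toeplitz determinants and Gelfand–Dickey hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cafasso proved that the block Toeplitz determinants of a Gelfand–Dickey symbol are tau functions of constrained KP hierarchies, and that their stable limit is a Gelfand–Dickey tau function given by a Fredholm determinant. We give a short, self-contained proof of the whole theorem. One row operation on a finite matrix gives the stable limit, its Gelfand–Dickey property and the Fredholm formula. The proof uses no Schur function expansion, no Szegő–Widom or Borodin–Okounkov theorem, and no theorem of Segal–Wilson theory.

## 1. Known proofs and what is new

The result in question is the main theorem of [3], which is Theorem 3.19 in the arXiv version of November 2007. The known proofs have four parts.

1. **Finite determinants.** These are treated in [3] by Sato's Wronskian method [11]. For Wronskian solutions of constrained KP, see also [10] and the Grassmannian description in [8].
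2. **Stabilization.** Following Itzykson and Zuber [9] (see also Dickey [7]), the paper [3] expands the determinants in Schur functions. Cafasso and Wu [6, §2.1] instead use a formal Borodin–Okounkov identity. That requires formal Fredholm determinants and a second Wiener–Hopf factorization of the symbol.
3. **The Gelfand–Dickey property.** The proof in [3] uses the Baker function and a transversality argument in the Grassmannian. Cafasso and Wu [5] give a much shorter identification of the limit with the Segal–Wilson tau function; see also [4]. The hierarchy then comes from the theory in [12].
4. **The Fredholm determinant.** Both [3] and [5] quote the Szegő–Widom theorem. For factorized symbols, the shortest proof of that theorem I know is due to Basor and Helton [1], in the form given by Basor and Widom [2] and used in [6]. It removes triangular factors from the Toeplitz matrix.

**What is new.** The new step is Lemma 2 below and its use. It says that bordering the determinant of size $m$ by arbitrary columns multiplies it by a constant, up to terms of degree greater than $m$. Both the larger determinants and their derivatives in $t_n,t_{2n},\dots$ are sums of such bordered determinants. So this one lemma about finite matrices replaces the separate theories used in parts 2 and 3.

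The row operation that proves the lemma is Basor and Helton's, and it also gives part 4 in a few lines. The idea of differentiating a truncated determinant and using the periodicity of its columns goes back to [9], where it is carried out inside the Schur expansion. Part 1 remains the classical Wronskian argument, which I give in a short form with all details.

The only outside tools are the algebra of pseudodifferential operators, Vitali's theorem, and the elementary properties of trace-class determinants listed in Section 5.

The proof also gives slightly more than the theorem of [3]. Everything except the Fredholm formula holds for formal, possibly divergent, symbols. The Fredholm formula holds without setting $t_n,t_{2n},\dots$ to zero, and the order of stabilization is sharp.

## 2. Statement

### Tau functions

Let $R=\mathbb C[[t_1,t_2,\dots]]$, with $\deg t_k=k$. Write $O(d)$ for the ideal of series all of whose terms have degree at least $d$. Put $\partial_k=\partial/\partial t_k$, $D=\partial_1$, and

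$$g=\exp\sum_{k\ge1}t_kz^k=\sum_{k\ge0}p_k(t)z^k .$$

The polynomial $p_k$ is homogeneous of degree $k$. Differential and pseudodifferential operators in $D$ have coefficients in the fraction field of $R$.

Let $\tau\in R$ with $\tau(0)=1$. Define its dressing operator $S$, Lax operator $\mathcal L$ and wave function $\psi$ by

$$\frac{\tau(t-[z^{-1}])}{\tau(t)}=\sum_{k\ge0}s_kz^{-k},\qquad S=\sum_{k\ge0}s_kD^{-k},\qquad \mathcal L=SDS^{-1},\qquad \psi=Sg .$$

Here $t-[z^{-1}]$ has components $t_k-1/(kz^k)$. The series $\tau$ is a *KP tau function* if Sato's equations hold:

$$\partial_kS=-(\mathcal L^k)_-S\qquad(k\ge1).\tag{1}$$

They give at once $\partial_k\mathcal L=[(\mathcal L^k)_+,\mathcal L]$ and $\partial_k\psi=(\mathcal L^k)_+\psi$.

A KP tau function belongs to $\mathrm{cKP}_{a,b}$ if $\mathcal L^a=M_1M_2^{-1}$ for differential operators $M_1,M_2$ of orders $a+b$ and $b$. It is a tau function of the *$n$-th Gelfand–Dickey hierarchy* if $\mathcal L^n$ is a differential operator.

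We write $\tilde t$ for $t$ with $t_n,t_{2n},\dots$ set to zero.

### Symbols

Let $\mathcal W=\mathcal W_0+\mathcal W_1\lambda^{-1}+\cdots$ be a formal series of complex $n\times n$ matrices, with $\mathcal W_0$ upper unitriangular. Let $\Lambda$ have ones on the subdiagonal, $\lambda$ in the upper right corner, and zeros elsewhere. The Gelfand–Dickey symbol and its determinants are

$$\gamma=\exp\Big(\sum_{k\ge1} t_k\Lambda^k\Big)\mathcal W=\sum_{a\in\mathbb Z}\gamma_a\lambda^a,\qquad D_N(\gamma)=\det(\gamma_{a-b})_{0\le a,b<N}.$$

Identify vector series in $\lambda$ with scalar series in $z$ by $\lambda^ae_\alpha\leftrightarrow z^{na+\alpha}$, where $0\le\alpha<n$. Then $\Lambda$ acts as multiplication by $z$. The matrix $\mathcal W$ sends $z^j$ to a series $\omega_j$ with

$$\omega_j=z^j+\text{lower powers of }z,\qquad \omega_{j+n}=z^n\omega_j .\tag{2}$$

So $\gamma$ sends $z^j$ to $g\omega_j$.

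Write $[z^i]$ for the coefficient of $z^i$. For $v\in\mathbb C((z^{-1}))$, the coefficient $[z^i](gv)=\sum_kp_k\,[z^{i-k}]v$ lies in $R$, and

$$\partial_k[z^i](gv)=[z^{i-k}](gv)=[z^i](g\,z^kv).\tag{3}$$

Define

$$\langle v_0,\dots,v_{m-1}\rangle=\det\big([z^i](gv_j)\big)_{0\le i,j<m},\qquad \tau_m=\langle\omega_0,\dots,\omega_{m-1}\rangle ,$$

with $\tau_0=1$. By (2), $\tau_m(0)=1$. The identification above gives

$$D_N(\gamma)=\tau_{nN}.$$

### The analytic setting

Let $L^2(S^1)=H_+\oplus H_-$, where $H_+$ is the closed span of the $z^j$ with $j\ge0$. Let $P$ be the orthogonal projection onto $H_+$. A point $W$ of the *big cell* of $\mathrm{Gr}^{(n)}$ is the graph of a Hilbert–Schmidt operator $h:H_+\to H_-$ such that $z^nW\subseteq W$.

Every such $W$ contains a sequence $(\omega_j)_{j\ge0}$ satisfying (2): take $\omega_j=z^j+hz^j$ for $0\le j<n$. The standing assumptions of [3, §3] are that $W=\mathcal WH_+$ lies in the big cell, and that $\mathcal W$ is normalized as above and belongs to the group of invertible bounded loops of Sobolev class $H^{1/2}$.

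Call a complex sequence $t$ *admissible* if $g^{\pm1}$ are bounded and holomorphic in the unit disc and $\sum k|p_k(t)|^2<\infty$. This holds whenever $\sum t_kz^k$ is $C^1$ on the circle. In particular it holds on $\mathbb C^d=\{t:t_k=0\text{ for }k>d\}$.

As usual, $T(\gamma)=P\gamma|_{H_+}$. Wronskians are ordered as in [3]:

$$\operatorname{Wr}(u_1,\dots,u_r)=\det(D^{r-i}u_j)_{1\le i,j\le r}.$$

### Theorem

**(A) KP.** *For each $m\ge0$, $\tau_m$ is a KP tau function. More precisely, put*

$$f_j=[z^{m-1}](g\omega_j),\qquad w_0=1,\qquad w_r=\operatorname{Wr}(f_0,\dots,f_{r-1}).$$

*Then $w_r\ne0$ for $0\le r\le m$, and $w_m=\tau_m$. Define differential operators by*

$$\Delta_rf=\operatorname{Wr}(f,f_0,\dots,f_{r-1})/w_r .$$

*The dressing operator of $\tau_m$ is $\Delta_mD^{-m}$, and its wave function is $z^{-m}\Delta_mg$.*

**(B) Constraints.** *For $m\ge n$, we have $\tau_m\in\mathrm{cKP}_{1,m}\cap\mathrm{cKP}_{n,n}$. Explicitly,*

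$$\mathcal L=(\Delta_mD)\Delta_m^{-1},\qquad \mathcal L^n=M_1M_2^{-1},$$

*where $M_1=\Delta_mD^n\Delta_{m-n}^{-1}$ is a differential operator of order $2n$, and*

$$M_2=(D+\kappa_m)\cdots(D+\kappa_{m-n+1}),\qquad \kappa_r=D\log(w_{r-1}/w_r).$$

**(C) Stable limit.** *There is $\tau\in R$ with $\tau=\tau_m+O(m+1)$ for all $m$. For suitable constants $c_r$,*

$$\tau(t)=\tau(\tilde t)\exp\sum_{n\mid r}c_rt_r .\tag{4}$$

*Both $\tau(t)$ and $\tau(\tilde t)$ are tau functions of the $n$-th Gelfand–Dickey hierarchy, with the same Lax operator.*

**(D) Fredholm determinant.** *Suppose that the $\omega_j$, $j\ge0$, lie in a point $W$ of the big cell. Then $\tau_m(t)$ converges for every admissible $t$. On each $\mathbb C^d$ the convergence is locally uniform, and the limit is an entire function with Taylor series $\tau(t_1,\dots,t_d,0,\dots)$. If $\mathcal W^{\pm1}$ are bounded on the circle, then for every admissible $t$,*

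$$\lim_{m\to\infty}\tau_m(t)=\det\big(T(\gamma)T(\gamma^{-1})\big).$$

Cafasso's theorem is obtained by taking $m=nN$, and $t=\tilde t$ in (D).

Part (B) corrects one indexing slip. The 2007 text prints the relation $D^nf_j=f_{j+n}$ with the shift reversed. Its formula for $M_2$ therefore cancels the last $m-n$ of the functions $f_j$, where it should cancel the first $m-n$.

## 3. Proof of (A) and (B)

The case $m=0$ is trivial, so fix $m\ge1$. By (2) and (3),

$$\partial_kf_j=D^kf_j,\qquad D^nf_j=f_{j+n},\qquad [z^i](g\omega_j)=D^{m-1-i}f_j\quad(i<m).\tag{5}$$

Thus the matrix $X=\big([z^i](g\omega_j)\big)_{0\le i,j<m}$ is a Wronskian matrix, and $w_m=\det X=\tau_m\neq0$.

**Lemma 1** (classical). *For $0\le r\le m$ we have $w_r\ne0$ and*

$$\Delta_r=(D+\kappa_r)\cdots(D+\kappa_1).$$

*Every differential operator that kills $f_0,\dots,f_{r-1}$ equals $B\Delta_r$ for some differential operator $B$.*

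*Proof.* We use induction on $r$, starting from $w_0=1$ and $\Delta_0=1$. If $w_r\ne0$, then $\Delta_r$ is monic of order $r$ and kills $f_0,\dots,f_{r-1}$. Take any other operator that kills these functions and divide it on the right by $\Delta_r$. The remainder has order less than $r$ and kills them too. It is zero because $w_r\ne0$.

Now let $r<m$, and note that $\Delta_rf_r=\pm w_{r+1}/w_r$. If this vanished, the operators $D^i\Delta_r$ with $0\le i<m-r$ would kill $f_0,\dots,f_r$. They would give $m-r$ independent relations among the rows of the first $r+1$ columns of $X$. Those columns would then have rank at most $r$, contradicting $\det X\neq0$.

So $w_{r+1}\ne0$. The monic operator $(D+\kappa_{r+1})\Delta_r$ has order $r+1$ and kills $f_0,\dots,f_r$. By the division argument it equals $\Delta_{r+1}$. ∎

Write $\Delta=\Delta_m=D^m+a_1D^{m-1}+\dots+a_m$.

**The dressing operator.** Since $\Delta f_j=0$ for $0\le j<m$, we have $\partial_1X=CX$. Here $C$ is the companion matrix with first row $(-a_1,\dots,-a_m)$ and ones on the subdiagonal. The generating function of the $p_k$ gives $p_k(t-[z^{-1}])=p_k-z^{-1}\partial_1p_k$. Hence $X(t-[z^{-1}])=(I-z^{-1}C)X$, and

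$$\frac{\tau_m(t-[z^{-1}])}{\tau_m(t)}=\det(I-z^{-1}C)=1+a_1z^{-1}+\dots+a_mz^{-m}.$$

So $S=\Delta D^{-m}$ and $\mathcal L=\Delta D\Delta^{-1}$.

**Sato's equations.** Apply $\partial_k$ to $\Delta f_j=0$. By (5), the operator $(\partial_k\Delta)+\Delta D^k$ kills $f_0,\dots,f_{m-1}$. By Lemma 1 it equals $B\Delta$ with $B$ differential. Therefore

$$(\partial_kS)S^{-1}=(\partial_k\Delta)\Delta^{-1}=B-\mathcal L^k .$$

The left side has negative order, so it equals $-(\mathcal L^k)_-$. This proves (A).

**The constraints.** The formula $\mathcal L=(\Delta D)\Delta^{-1}$ shows that $\tau_m\in\mathrm{cKP}_{1,m}$. For $0\le j<m-n$, (5) gives $\Delta D^nf_j=\Delta f_{j+n}=0$. By Lemma 1,

$$\Delta D^n=M_1\Delta_{m-n},\qquad \Delta=M_2\Delta_{m-n},$$

where $M_1$ is differential of order $2n$ and $M_2$ is as stated. Hence $\mathcal L^n=\Delta D^n\Delta^{-1}=M_1M_2^{-1}$. This proves (B). ∎

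## 4. Proof of (C)

**Lemma 2** (bordering). *For any $v_0,\dots,v_{r-1}\in\mathbb C((z^{-1}))$,*

$$\langle\omega_0,\dots,\omega_{m-1},v_0,\dots,v_{r-1}\rangle=c\,\tau_m+O(m+1),$$

*where $c=\det\big([z^{m+i}]v_j\big)_{0\le i,j<r}\in\mathbb C$.*

*Proof.* Let $P$ act on formal series by deleting the negative powers of $z$. For $i\ge0$ put

$$\ell_i(v)=[z^i]\big(g^{-1}P(gv)\big)=\sum_{l=0}^ip_{i-l}(-t)\,[z^l](gv).$$

Since $p_0=1$, replacing $[z^i](gv)$ by $\ell_i(v)$ is a unitriangular row operation. So every bracket satisfies

$$\langle u_0,\dots,u_{q-1}\rangle=\det\big(\ell_i(u_j)\big)_{0\le i,j<q}.\tag{6}$$

For $k\ge0$ we have $P(gz^k)=gz^k$, so $\ell_i(z^k)=\delta_{ik}$. For $k<0$, the polynomial $\ell_i(z^k)$ is homogeneous of degree $i-k\ge i+1$. Hence

$$\ell_i(v)=[z^i]v+O(i+1).$$

Now write the bracket in the lemma in the form (6), and reduce modulo $O(m+1)$. In each row $i\ge m$ we may replace $\ell_i$ by $[z^i]$, which kills $\omega_0,\dots,\omega_{m-1}$. The matrix becomes block triangular, and its diagonal blocks have determinants $\tau_m$ and $c$. ∎

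**Stabilization.** Taking $r=1$ and $v_0=\omega_m$ gives $\tau_{m+1}=\tau_m+O(m+1)$. So the stable limit $\tau$ exists, and $\tau=\tau_m+O(m+1)$.

**Dependence on $t_n,t_{2n},\dots$** Let $r$ be a positive multiple of $n$, and differentiate $\tau_{m+r}$ column by column. By (2) and (3), $\partial_r$ replaces $\omega_j$ by $\omega_{j+r}$. For $j<m$ this repeats a column and contributes zero. The other $r$ terms still begin with $\omega_0,\dots,\omega_{m-1}$. So Lemma 2 gives

$$\partial_r\tau_{m+r}=c\,\tau_m+O(m+1)$$

for some constant $c$. Since $\partial_r$ maps $O(m+r+1)$ into $O(m+1)$, it follows that $\partial_r\tau=c\,\tau+O(m+1)$.

Setting $t=0$ shows that $c$ equals $c_r:=\partial_r\tau(0)$, which does not depend on $m$. Hence $\partial_r\tau=c_r\tau$, and (4) follows.

**The hierarchy.** Each $s_k$ is a fixed finite linear combination of derivatives of the tau function, divided by the tau function. Each coefficient of (1) is a polynomial identity in finitely many of the $s_k$ and their derivatives. So (1) passes from the $\tau_m$ to their stable limit $\tau$.

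By (4), replacing $\tau(t)$ by $\tau(\tilde t)$ multiplies $S$ on the right by an invertible series in $D^{-1}$ with constant coefficients. This changes neither $\mathcal L$ nor the validity of (1). The new $S$ does not depend on $t_n$, so (1) with $k=n$ gives $(\mathcal L^n)_-=0$. This proves (C). ∎

## 5. Proof of (D)

We use three standard facts [13, Chapters 2–3].

- A product of two Hilbert–Schmidt operators is trace class, and $\|bh\|_1\le\|b\|_2\|h\|_2$.
- If $K$ is trace class, the leading principal minors of $I+K$ in an orthonormal basis converge to $\det(I+K)$. They are bounded in modulus by $e^{\|K\|_1}$.
- The determinant is invariant under conjugation by a bounded invertible operator.

**Convergence.** Let $t$ be admissible, so that multiplication by $g$ is an invertible operator on $H_+$. Let $\iota=I+h:H_+\to W$ be the inverse of $P|_W$. On $H_+$ define

$$F=g^{-1}Pg\,\iota=I+g^{-1}bh,\qquad b=Pg|_{H_-}.$$

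Up to the sign of $t$, this is the operator of Segal and Wilson [12, §3]. The matrix of $b$ is $(p_{i+k})_{i\ge0,\,k\ge1}$. So $\|b\|_2^2=\sum k|p_k|^2$ is finite, and $F-I$ is trace class.

The row operation (6) is equally valid for numerical $t$. Since $\omega_j=\iota P\omega_j$, it gives

$$\tau_m(t)=\det\big([z^i]\,FP\omega_j\big)_{0\le i,j<m}=\det\big([z^i]\,Fz^j\big)_{0\le i,j<m}.$$

The second equality is a unitriangular column operation, because $P\omega_j$ is a monic polynomial of degree $j$. Thus the $\tau_m(t)$ are the leading principal minors of $F$, and they converge to $\det F$.

**The two limits agree.** On a compact subset of $\mathbb C^d$, Cauchy's estimate gives $|p_k|\le \mathrm{const}\cdot2^{-k}$. So each $\tau_m$ is entire, and its Taylor series is the restriction of the formal series $\tau_m$. The same estimate shows that $\|F-I\|_1$ is locally bounded. The $\tau_m$ are therefore locally uniformly bounded.

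By Vitali's theorem they converge locally uniformly, and hence so do their derivatives. By (C), the Taylor series of $\det F$ on $\mathbb C^d$ is $\tau(t_1,\dots,t_d,0,\dots)$.

**The Toeplitz form.** Suppose that $\mathcal W^{\pm1}$ are bounded, and regard $\mathcal W$ as an operator on $L^2(S^1)$. It maps $H_+$ into $W$ and, by (2), maps $H_-$ into $H_-$. Checking on these two subspaces gives $\mathcal WP=\iota P\mathcal W$. Hence, on $H_+$,

$$T(\gamma)T(\gamma^{-1})=Pg\,(\mathcal WP\mathcal W^{-1})\,g^{-1}=Pg\,\iota\,g^{-1}=gFg^{-1}.$$

This operator is the identity plus a trace-class operator, and its determinant is $\det F$. This proves (D) and completes the proof of the theorem. ∎

## 6. An example showing sharpness

Take $\mathcal W=I-a\Lambda^{-1}$ with $a\ne0$, so that $\omega_j=z^j-az^{j-1}$. Column operations replace $\omega_j$ by $z^j-a^{j+1}z^{-1}$. Also $\ell_i(z^{-1})=-p_{i+1}(-t)$. The matrix in (6) is then the identity plus a matrix of rank one, which gives

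$$\tau_m=\sum_{k=0}^ma^kp_k(-t),\qquad \tau=\exp\Big(-\sum_{k\ge1}t_ka^k\Big).$$

So the error $O(m+1)$ in (C) cannot be improved, and the constants in (4) can be nonzero.

If $|a|>1$, then $\gamma^{-1}$ acts as multiplication by $g^{-1}z/(z-a)$, which preserves $H_+$. Thus $T(\gamma)T(\gamma^{-1})=I$, whereas $\tau(\tilde t)$ is not identically $1$ when $n\ge2$. The big-cell hypothesis, assumed both in [3] and in (D), therefore cannot be replaced by the normalization of $\mathcal W$ alone.
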